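\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Tw}{\operatorname{Twist}}
\newcommand{\Twa}{\operatorname{Twist}_{\rm alg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\la}{\lambda}

\keywords{Twisting systems, Twisted algebras, $\ZZ$-algebras, AS-regular algebras}
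\subjclass[2020]{14A22, 16S38, 16W50.}

\begin{document}
\title{Twisted algebras of Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted algebra of a graded algebra need not be a twist by an automorphism. We parametrize the twisted algebras of any finitely presented connected graded algebra generated in degree $1$ by the orbits of a linear algebraic group. For an Artin--Schelter regular algebra of any dimension, we prove that all its twisted algebras are twists by automorphisms of finitely many among them, and that only finitely many are Calabi--Yau. For $3$-dimensional regular algebras generated in degree $1$, quadratic or cubic, we show that a single algebra suffices, except for exactly three graded Morita equivalence classes.
\end{abstract}
\maketitle

\section{Introduction}

Zhang \cite{Z} described equivalences of graded module categories by means of twisting systems. If $A$ is a connected graded algebra with $A_1\neq 0$, then the connected graded algebras that are graded Morita equivalent to $A$ are exactly its twisted algebras. We write $\Tw(A)$ for the set of their isomorphism classes. Twists by graded automorphisms form a subset $\Twa(A)$, which is much easier to compute but can be smaller.

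Building on work of Mori \cite{Mo} and of Cooney and Grabowski \cite{CG}, Matsuno showed that the twisted algebras of a geometric algebra $\mathcal{A}(E,\sigma)$ are the algebras $\mathcal{A}(E,\tau\sigma)$, where $\tau$ runs through a certain set $M(E,\sigma)$ (\cite[Theorem 3.5]{Ma}). He computed this set for $3$-dimensional quadratic Artin--Schelter (AS) regular algebras with reduced point scheme. Outside one exceptional class, he deduced that $\Tw(A)=\Twa(S)$ for a suitable $S$ (\cite[Corollary 4.13]{Ma}).

Artin, Tate and Van den Bergh \cite[Section 8]{ATV2} had earlier used twists by automorphisms to study $3$-dimensional algebras with non-reduced point scheme. Cubic algebras whose point scheme is not integral were classified up to isomorphism and graded Morita equivalence in \cite{MaS,IMS}. In higher dimension, Ingalls proved that twisting a Koszul AS-regular algebra by automorphisms can make its Nakayama automorphism of finite order (\cite[Theorem G]{I}). He also refers to a companion paper, which we have not seen, that identifies twist equivalence with isomorphism of Beilinson algebras.

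In this paper, we remove the geometric hypothesis and the restriction on the dimension. Starting from Sierra's description of twisting systems \cite{Si}, we give a bijection between $\Tw(A)$ and the orbits of a linear algebraic group, for every finitely presented $A$ generated in degree $1$ (see Theorem \ref{thm.param}). Our main result is that, for \emph{every} AS-regular algebra $A$, there are finitely many algebras $S_1,\dots,S_r$ with
$$\Tw(A)=\Twa(S_1)\cup\dots\cup\Twa(S_r),$$
and that $\Tw(A)$ contains only finitely many Calabi--Yau algebras (see Theorem \ref{thm.main}). Here $A$ need not be geometric, Koszul, noetherian or generated in degree $1$. Let $r(A)$ be the least possible $r$. It can be infinite if $A$ is not regular (see Example \ref{exa.inf}), and it is unbounded on skew polynomial algebras (see Theorem \ref{thm.skew}).

As an application, we determine $r(A)$ for all $3$-dimensional AS-regular algebras generated in degree $1$ (see Theorem \ref{thm.three}). It equals $1$ except for three graded Morita equivalence classes. One is Matsuno's exceptional class, where $r(A)=3$. The other two are cubic, with $r(A)=2$. Each of the three contains algebras that no finite sequence of twists by automorphisms can join.

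\section{Preliminary}

The base field $k$ is algebraically closed of characteristic zero. All graded algebras are connected and finitely generated, and their isomorphisms preserve degrees. Algebraic groups are identified with their groups of $k$-points.

\subsection{Twisting systems and $\ZZ$-algebras}

A \emph{twisting system} on $A$ is a family $\{\theta_n\}_{n\in\ZZ}$ of graded linear bijections of $A$ such that $\theta_n(a\theta_m(b))=\theta_n(a)\theta_{n+m}(b)$ for $a\in A_m$ and $b\in A$. The \emph{twisted algebra} $A^\theta$ is the space $A$ with the product $a*b=a\theta_m(b)$. We denote by $\Tw(A)$ the set of isomorphism classes of twisted algebras. The subset $\Twa(A)$ consists of the classes obtained from $\theta_n=\phi^n$, where $\phi$ is a graded algebra automorphism. If $B\in\Tw(A)$, then $\Tw(B)=\Tw(A)$.

\begin{defin}
We let $r(A)$ be the least $r$ such that $\Tw(A)=\bigcup_{i=1}^r\Twa(S_i)$ for some $S_1,\dots,S_r\in\Tw(A)$. If there is no such $r$, we put $r(A)=\infty$.
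\end{defin}

The $\ZZ$-algebra of $A$ is $\hA=\bigoplus_{i,j\in\ZZ}\hA_{ij}$, where $\hA_{ij}=A_{j-i}$ and the product is that of matrices. An isomorphism $f\colon\hA\to\widehat{B}$ has \emph{degree} $n$ if $f(\hA_{ij})=\widehat{B}_{i-n,j-n}$ for all $i,j$. (This sign is opposite to the one in \cite{Si}.) We consider only isomorphisms that have a degree. The identity maps of the spaces $A_{j-i}$ define the \emph{shift} $s$, an automorphism of degree $1$. The isomorphisms $\phi\colon A\to B$ correspond bijectively to the isomorphisms $\widehat\phi\colon\hA\to\widehat{B}$ of degree $0$ that commute with the shifts.

For an automorphism $\xi$ of $\hA$ of degree $1$, let $A^\xi$ be the space $\bigoplus_j\hA_{0j}$ with the product $a*b=a\,\xi^{-i}(b)$ for $a\in\hA_{0i}$.

\begin{thm}[{\cite[Propositions 3.3 and 4.2]{Si}}]\label{thm.Sierra}
Up to isomorphism, the algebras $A^\xi$ are exactly the twisted algebras of $A$. The maps $\xi^{-i}\colon\hA_{0,j-i}\to\hA_{ij}$ form an isomorphism $\widehat{A^\xi}\to\hA$ of degree $0$, which carries the shift to $\xi$.
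\end{thm}

\subsection{Geometric algebras}

Let $A=T(V)/(R)$ with $R\subset V\otimes V$, and let $\mathcal{V}(R)\subset\PP(V^*)\times\PP(V^*)$ be the zero set of $R$. We call $A$ \emph{geometric}, and write $A=\mathcal{A}(E,\sigma)$, if $\mathcal{V}(R)$ is the graph of an automorphism $\sigma$ of a reduced closed subscheme $E\subset\PP(V^*)$, and $R$ consists of all tensors vanishing on this graph. Following \cite{Ma}, we let $M(E,\sigma)$ be the set of $\tau\in\Aut\PP(V^*)$ such that $\tau(E)=E$ and $(\tau|_E\sigma)^n\sigma^{-n}$ extends to an automorphism of $\PP(V^*)$ for every $n\in\ZZ$.

\subsection{Artin--Schelter regular algebras}

\begin{defin}
A graded algebra $A$ is \emph{AS-regular} of dimension $d\geq1$ and Gorenstein parameter $\ell$ if it has global dimension $d$ and finite Gelfand--Kirillov dimension, and if, on both sides, $\Ext^d_A(k,A)\cong k(\ell)$ and $\Ext^i_A(k,A)=0$ for $i\ne d$.
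\end{defin}

We have $\ell\geq d\geq 1$. The conditions can be read off from $\hA$, so every twisted algebra of $A$ is AS-regular with the same $d$ and $\ell$.

\begin{thm}[{\cite[Lemma 1.2]{RRZ}}]\label{thm.RRZ}
An AS-regular algebra $A$ has a finite resolution by finitely generated graded free bimodules, and $\Ext^d_{A^e}(A,A^e)\cong{}^1A^{\mu}(\ell)$ for a unique graded automorphism $\mu=\mu_A$.
\end{thm}

One calls $\mu_A$ the \emph{Nakayama automorphism}, and $A$ is \emph{Calabi--Yau} if $\mu_A=\mathrm{id}$. A graded automorphism is \emph{scalar} if there is $c\in k^\times$ such that it acts on each $A_n$ by $c^n$.

A $3$-dimensional AS-regular algebra generated in degree $1$ is either \emph{quadratic}, with three generators and three quadratic relations, or \emph{cubic}, with two generators and two cubic relations \cite[Theorem 1.5]{AS}. For $Q\in\GL(V)$, define $c_Q\in\GL(V^{\otimes4})$ by
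$$c_Q(v_0\otimes v_1\otimes v_2\otimes v_3)=v_1\otimes v_2\otimes v_3\otimes Qv_0.$$

\begin{thm}[{\cite{AS}, \cite[Theorem 1]{ATV1}}]\label{thm.ATV}
Let $\dim V=2$ and let $R\subset V^{\otimes3}$ have dimension $2$. Then $T(V)/(R)$ is AS-regular of dimension $3$ if and only if there are $w\in V^{\otimes4}$ and $Q\in\GL(V)$ such that
\begin{enumerate}
\item[(a)] $c_Qw=w$, and the contractions of $w$ in the first factor span $R$;
\item[(b)] the contraction of $w$ with $\phi\otimes\psi$ in the two middle factors is nonzero for all nonzero $\phi,\psi\in V^*$.
\end{enumerate}
In this case $(R\otimes V)\cap(V\otimes R)=kw$.
\end{thm}

By (a), condition (b) then holds for any two cyclically adjacent factors.

\section{Twisted algebras of graded algebras}

In this section, $A$ is not assumed to be regular.

\begin{defin}
For $c\in(k^\times)^\ZZ$, let $\iota_c$ be the automorphism of $\hA$ that multiplies $\hA_{ij}$ by $c_i/c_j$. Such automorphisms are called \emph{inner}. Let $\Gamma=\Gamma(A)$ be the group of automorphisms of $\hA$, of all degrees, modulo the inner ones. We write $G$ for its subgroup of degree $0$, and $\Gamma_1=Gs$ for the coset of degree $1$. For $\xi,\eta\in\Gamma_1$, we say that $\xi$ \emph{covers} $\eta$ if some conjugate of $\eta$ commutes with $\xi$.
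\end{defin}

Since $\Gamma=G\langle\xi\rangle$ for each $\xi\in\Gamma_1$, conjugacy under $\Gamma$ and under $G$ agree on $\Gamma_1$. For a graded automorphism $\phi$ of $A$, the automorphism $\widehat\phi$ is inner if and only if $\phi$ is scalar.

\begin{lem}\label{lem.inner}
Let $\xi$ be an automorphism of $\hA$ of degree $n\neq0$.
\begin{enumerate}
\item Every $\iota_c\xi$ is conjugate to $\xi$ by an inner automorphism.
\item Every element of $\Gamma$ that commutes with the class of $\xi$ lifts to an automorphism commuting with $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\iota_b\xi\iota_b^{-1}=\iota_c\xi$ with $c_i=b_i/b_{i+n}$. Given $c$, these equations can be solved recursively for $b$, which proves (1). If $g\xi g^{-1}=\iota_c\xi$, then $\iota_b^{-1}g$ commutes with $\xi$, which proves (2).
\end{proof}

The next proposition is a reformulation of Sierra's theorem.

\begin{prop}\label{prop.conj}
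The map $\xi\mapsto A^\xi$ induces a bijection from the set of conjugacy classes in $\Gamma_1$ onto $\Tw(A)$. Moreover, $A^\eta\in\Twa(A^\xi)$ if and only if $\xi$ covers $\eta$.
\end{prop}

\begin{proof}
By Theorem \ref{thm.Sierra}, the isomorphisms $A^\xi\to A^\eta$ correspond to the automorphisms $g$ of $\hA$ of degree $0$ with $g\xi=\eta g$. The first claim follows from Lemma \ref{lem.inner} (1). In particular, the graded automorphisms of $A^\xi$ are the $g$ of degree $0$ commuting with $\xi$. The twist of $A^\xi$ by such a $g$ has product $a\,\xi^{-i}g^i(b)$, so it is $A^{g^{-1}\xi}$. The second claim now follows from Lemma \ref{lem.inner} (2).
\end{proof}

Thus $r(A)$ is the least number of elements that together cover $\Gamma_1$.

Now let $A=T(V)/I$, where $V=A_1$ and $I$ is generated in degrees at most $m+1$, with $m\geq1$. An automorphism of $\hA$ of degree $0$ is determined by its restrictions $g_n$ to the spaces $\hA_{n,n+1}=V$. It is inner exactly when every $g_n$ is scalar. Hence
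\begin{equation}\label{eq.G}
G=\{g\in\PGL(V)^\ZZ\mid(g_n\otimes\dots\otimes g_{n+j-1})I_j=I_j\ \text{ for } n\in\ZZ,\ 2\le j\le m+1\},
\end{equation}
and $(sgs^{-1})_n=g_{n+1}$. Let $M(A)$ and $L(A)$ be the images of $G$ under $g\mapsto(g_0,\dots,g_{m-1})$ and $g\mapsto(g_0,\dots,g_m)$, respectively. For $h\in M(A)$, let $A(h)$ be the quotient of $T(V)$ by the relations
\begin{equation}\label{eq.rel}
(1\otimes h_0\otimes h_0h_1\otimes\dots\otimes h_0\cdots h_{j-2})I_j,\qquad 2\le j\le m+1.
\end{equation}

\begin{thm}\label{thm.param}
The groups $M(A)\subset\PGL(V)^m$ and $L(A)\subset\PGL(V)^{m+1}$ are closed. The group $L(A)$ acts on $M(A)$ by $g\cdot h=(g_ih_ig_{i+1}^{-1})_{0\le i<m}$, and $h\mapsto A(h)$ induces a bijection from the set of orbits onto $\Tw(A)$.
\end{thm}

\begin{proof}
For closedness we use a standard argument on algebraic group subshifts (cf.\ \cite{P}). For $a>m$, let $G^{(a)}\subset\PGL(V)^{[-a,a]}$ be defined by those conditions in \eqref{eq.G} whose indices lie in $[-a,a]$. The images in $G^{(a)}$ of the groups $G^{(b)}$, $b\geq a$, form a descending chain of closed subgroups. Let $H^{(a)}$ be its stable value. The projections $H^{(a+1)}\to H^{(a)}$ are surjective, so $H^{(a)}$ is the image of $G$. Therefore $M(A)$ and $L(A)$ are homomorphic images of an algebraic group, and are closed.

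Let $\xi=hs$ with $h\in G$. Then $\xi^{-i}\colon\hA_{01}\to\hA_{i,i+1}$ is $(h_0\cdots h_{i-1})^{-1}$, so the relations of $A^\xi$ in degree $j$ are given by \eqref{eq.rel}. Since $\widehat{A^\xi}\cong\hA$, the relations of degree at most $m+1$ generate the others. Hence $A^{hs}=A(h_0,\dots,h_{m-1})$. Finally, $g(hs)g^{-1}=(g_nh_ng_{n+1}^{-1})_n\,s$ for $g\in G$, and Proposition \ref{prop.conj} gives the result.
\end{proof}

For geometric algebras we recover \cite[Theorem 3.5 (1)]{Ma} in a sharper form.

\begin{cor}\label{cor.geom}
If $A=\mathcal{A}(E,\sigma)$ is geometric, then $M(E,\sigma)$ is a closed subgroup of $\Aut\PP(V^*)$. The set $\Tw(A)$ is in bijection with the set of $M(E,\sigma)$-conjugacy classes in the coset $M(E,\sigma)|_E\,\sigma\subset\Aut E$. If $M(E,\sigma)$ acts faithfully on $E$, then $\Gamma_1$ is identified with this coset, compatibly with conjugacy and commutation.
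\end{cor}

\begin{proof}
Take $m=1$ and put $\tau_n=(g_n^*)^{-1}$. Since $R$ and $\mathcal{V}(R)$ determine each other, $g\in G$ if and only if every $\tau_n$ preserves $E$ and $\tau_{n+1}|_E=\sigma\tau_n|_E\sigma^{-1}$. Thus $M(A)$ corresponds to the set of $\tau$ preserving $E$ such that every $\sigma^n\tau|_E\sigma^{-n}$ extends to $\PP(V^*)$. This set is $M(E,\sigma)$, because $u_n=(\tau|_E\sigma)^n\sigma^{-n}$ satisfies $u_0=1$ and $u_{n+1}=u_n\,\sigma^n\tau|_E\sigma^{-n}$. If $h$ corresponds to $\tau$, then $A(h)=\mathcal{A}(E,\tau|_E\sigma)$, and the action of $L(A)$ becomes conjugation of $\tau|_E\sigma$. In the faithful case, $g\mapsto\tau_0|_E$ and $s\mapsto\sigma$ define a homomorphism $\Gamma\to\Aut E$ that is injective on $G$. This gives the last claim.
\end{proof}

\begin{exa}\label{exa.inf}
Let $A=k\langle x,y,z\rangle/(x^2,\,y^2,\,z^2,\,xy-yx,\,xz-zy)$. Up to scalars, the tensors of rank one in its relation space are $z\otimes z$ and $(ax+by)\otimes(ax-by)$. So for $g\in G$, every $g_n$ preserves $kz$ and $kx+ky$. Then $g_n\otimes g_{n+1}$ preserves the line spanned by $xz-zy$, which forces all $g_n$ to be diagonal. Write $g_n=\operatorname{diag}(1,u_n,v_n)$. The last two relations give $u_{n+1}=u_n$ and $v_{n+1}=u_nv_n$. Hence $G\cong(k^\times)^2$, and $s$ acts by $(u,v)\mapsto(u,uv)$.

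Two elements $(u,v)s$ and $(u',v')s$ are conjugate if and only if $u=u'$, and they commute if and only if $u=u'$. So $\Tw(A)$ is in bijection with $k^\times$, while $\Twa(B)=\{B\}$ for every $B\in\Tw(A)$. In particular $r(A)=\infty$. The same holds for the $8$-dimensional algebra $A/A_{\geq3}$, which has the same group $\Gamma$.
\end{exa}

\section{Twisted algebras of AS-regular algebras}

In this section, $A$ is AS-regular of dimension $d$ and Gorenstein parameter $\ell$. Let $\nu=\widehat{\mu}_A^{\,-1}s^\ell$, an automorphism of $\hA$ of degree $\ell$. Periodicity of regular $\ZZ$-algebras was studied in \cite{BP,V,MN}. We need the following naturality property. For twists by automorphisms, its second part corresponds to \cite[Theorem 0.3]{RRZ}.

\begin{lem}\label{lem.nu}
The class of $\nu$ is central in $\Gamma$. For $\xi\in\Gamma_1$, the Nakayama automorphism of $A^\xi$ has class $\xi^\ell\nu^{-1}$ in $G$.
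\end{lem}

\begin{proof}
Let $e_i$ be the identity of $\hA_{ii}$, and put
$$\Omega_{ij}=\Ext^d(\hA,\ \hA e_j\otimes e_i\hA),$$
computed in the category of unital $\hA$-bimodules. Left multiplication on $e_i\hA$ and right multiplication on $\hA e_j$ make $\Omega=\bigoplus\Omega_{ij}$ a bimodule, which depends only on $\hA$.

For a graded $A$-bimodule $P$, put $\widehat{P}_{ij}=P_{j-i}$. This defines an exact functor. If $P=(A\otimes A)(-n)$, then $\widehat{P}=\bigoplus_p\hA e_p\otimes e_{p+n}\hA$ is projective, and
$$\Hom(\widehat{P},\hA e_j\otimes e_i\hA)=\prod_pA_{j-p}\otimes A_{p+n-i}=\Hom_{A^e}(P,A^e)_{j-i},$$
since only finitely many factors are nonzero. These identifications are natural in $P$ and respect the two multiplications above. By Theorem \ref{thm.RRZ}, $\Omega$ is therefore the bimodule associated to ${}^1A^\mu(\ell)$. In other words, there are basis vectors $\omega_i$ of the lines $\Omega_{i,i-\ell}$ such that $b\mapsto\omega_ib$ is injective on $e_{i-\ell}\hA$ and
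$$a\,\omega_j=\omega_i\,\nu(a)\qquad(a\in\hA_{ij}).$$

Let $B$ be a twisted algebra of $A$, with corresponding data $\Omega',\omega'_i,\nu'$. Let $f\colon\widehat{B}\to\hA$ be an isomorphism of degree $n$. It induces a bijection $\Omega'\to\Omega$ compatible with the bimodule structures, which sends $\omega_i'$ to $c_i\omega_{i-n}$ for some $c_i\in k^\times$. Applying it to $a\omega'_j=\omega'_i\nu'(a)$ gives $c_j\,\nu f(a)=c_i\,f\nu'(a)$. Thus $\nu f=f\nu'\iota_c$.

Taking $B=A$ proves the first claim. For the second, take $B=A^\xi$ and the isomorphism $f$ of Theorem \ref{thm.Sierra}. Then $\nu=f\widehat{\mu}_B^{\,-1}f^{-1}\xi^\ell$ in $\Gamma$.
\end{proof}

\begin{thm}\label{thm.group}
The quotient $\Lambda=\Gamma/\langle\nu\rangle$ is a linear algebraic group, and the degree is a morphism $\Lambda\to\ZZ/\ell$. The sets $G$ and $\Gamma_1$ map bijectively onto the fibres over $0$ and $1$. Elements of $\Gamma_1$ are conjugate, or commute, if and only if their images in $\Lambda$ do so. The Nakayama automorphism of $A^\xi$ has class $\xi^\ell$ in $\Lambda$.
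\end{thm}

\begin{proof}
Let $C$ be the group of automorphisms of $\hA$ commuting with $\nu$. By Lemmas \ref{lem.inner} (2) and \ref{lem.nu}, the map $C\to\Gamma$ is surjective.

Identifying $\hA_{ij}$ with $\hA_{i-\ell,j-\ell}$ by $\nu$ gives the orbit algebra $O=\bigoplus_{0\le i<\ell}\bigoplus_j\hA_{ij}$. It is graded by $j-i$, and $O_0$ is spanned by orthogonal idempotents $e_i$ with $i\in\ZZ/\ell$. Since $O$ is finitely generated and has finite-dimensional graded pieces, its graded automorphisms form a linear algebraic group. The group $C/\langle\nu\rangle$ is the closed subgroup of those automorphisms that permute the $e_i$ by a translation of $\ZZ/\ell$.

Let $e$ be the greatest common divisor of the $n$ with $A_n\neq0$. An inner automorphism $\iota_c$ lies in $C$ if and only if the sequence $(c_{i+\ell}/c_i)_i$ has period $e$. These $c$ form a torus of dimension $\ell+e$, which acts algebraically on $O$. Its image in $C/\langle\nu\rangle$ is a closed normal subgroup with quotient $\Lambda$. Hence $\Lambda$ is a linear algebraic group. The remaining claims follow from Lemma \ref{lem.nu} and from $G\cap\langle\nu\rangle=1$.
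\end{proof}

Part (1) of the next lemma is a special case of Weil's rigidity theorem \cite{W}.

\begin{lem}\label{lem.alg}
Let $H$ be a linear algebraic group with identity component $H^\circ$.
\begin{enumerate}
\item For every $N\geq1$, the elements $t\in H$ with $t^N=1$ form finitely many conjugacy classes.
\item There is $N\geq1$ such that every $\xi\in H$ commutes with some $t\in H^\circ\xi$ satisfying $t^N=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z=\{t\in H\mid t^N=1\}$. After translation to the identity, the tangent space of $Z$ at $t$ lies in the kernel of $\sum_{i=0}^{N-1}(\Ad t)^i$. This kernel is the image of $1-\Ad t$, which is the tangent space of the conjugacy class of $t$. So every class in $Z$ is open in $Z$, and there are finitely many.

(2) Embed $H$ in some $\GL(U)$. It is cut out there by polynomials in the matrix entries of degree at most $\delta$, say. Let $\xi=\xi_s\xi_u$ be the Jordan decomposition. Let $\TT\cong(k^\times)^a$, with $a\le\dim U$, be the group of automorphisms of $U$ that act by a scalar on each eigenspace of $\xi_s$. Then $D=\TT\cap H$ contains $\xi_s$ and commutes with $\xi$.

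The subgroup $D\subset(k^\times)^a$ is cut out by polynomials of degree at most $\delta$. By linear independence of characters, each of them is a linear combination of differences of two of its monomials that agree on $D$. Thus $D$ is cut out by differences of monomials of degree at most $\delta$. Consequently only finitely many subgroups $D\subset(k^\times)^a$ occur as $\xi$ varies.

Let $N$ be a common multiple of the orders of their component groups. Since $D$ is the product of $D^\circ$ and a finite group, the coset $D^\circ\xi_s$ contains an element $t$ with $t^N=1$. In characteristic zero $\xi_u\in H^\circ$, so $t\in H^\circ\xi$.
\end{proof}

\begin{thm}\label{thm.main}
Let $A$ be an AS-regular algebra.
\begin{enumerate}
\item There are finitely many $S_1,\dots,S_r\in\Tw(A)$ such that
$$\Tw(A)=\Twa(S_1)\cup\dots\cup\Twa(S_r).$$
They can be chosen so that some positive power of each $\mu_{S_i}$ is scalar.
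\item For every $N\geq1$, there are only finitely many $B\in\Tw(A)$ such that $\mu_B^N$ is scalar. In particular, $\Tw(A)$ contains only finitely many Calabi--Yau algebras.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm.group}, we may regard $\Gamma_1$ as a union of connected components of $\Lambda$.

(1) Choose $N$ for $\Lambda$ as in Lemma \ref{lem.alg} (2). By Lemma \ref{lem.alg} (1), the elements $t\in\Gamma_1$ with $t^N=1$ in $\Lambda$ form finitely many classes. Let $t_1,\dots,t_r$ represent them. Every element of $\Gamma_1$ commutes with a conjugate of some $t_i$. By Proposition \ref{prop.conj}, the algebras $S_i=A^{t_i}$ give the required union. The class of $\mu_{S_i}^N$ is $t_i^{\ell N}=1$, so $\mu_{S_i}^N$ is scalar.

(2) For $B=A^\xi$, the automorphism $\mu_B^N$ is scalar if and only if $\xi^{\ell N}=1$ in $\Lambda$. Apply Lemma \ref{lem.alg} (1) and Proposition \ref{prop.conj}.
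\end{proof}

There is no uniform bound for $r(A)$, even for noetherian Koszul geometric algebras.

\begin{thm}\label{thm.skew}
For every odd prime $p$, there is a skew polynomial algebra $A$ in $p^2$ variables with $r(A)=p+1$.
\end{thm}

\begin{proof}
Let $F=\mathbb{F}_p^2$, with a nondegenerate alternating form $\langle\ ,\ \rangle$, and let $\zeta$ be a primitive $p$-th root of unity. Choose $a\colon F\to\mathbb{Q}^\times$ with $a(0)=1$ and $a(-u)=a(u)^{-1}$, whose values on a set of representatives of $(F\setminus0)/\pm1$ are distinct prime numbers. Put
$$q_{uv}=a(u-v)\zeta^{\langle u,v\rangle},\qquad A=k\langle x_u\mid u\in F\rangle/(x_ux_v-q_{uv}x_vx_u).$$
For distinct $u,v,w$, the product $q_{uv}q_{vw}q_{wu}$ differs from $1$ and determines the multiset $\{u-v,v-w,w-u\}$.

We first compute $G$. Two points forming a pair in $\mathcal{V}(R)$ have the same support, and this support has at most two elements because the triple products differ from $1$. So $A=\mathcal{A}(E,\sigma)$, where $E$ is the union of the coordinate lines and $\sigma$ fixes the coordinate points. Hence every $g\in G$ has the form $g_n(x_u)=c_n(u)x_{\rho(u)}$, with a permutation $\rho$ independent of $n$. Condition \eqref{eq.G} reads
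$$q_{\rho(u)\rho(v)}=q_{uv}\,b_n(u)/b_n(v),\qquad b_n=c_{n+1}/c_n.$$
Thus $\rho$ preserves the triple products, and $\rho(u)-\rho(v)\in\{u-v,v-w,w-u\}$ for all $w\neq u,v$. Varying $w$ gives $\rho(u)-\rho(v)=u-v$. So $\rho$ is the translation $\rho_w$ by some $w\in F$, and the condition says that $b_n$ is proportional to $\chi_w(u)=\zeta^{\langle u,w\rangle}$. Therefore
$$G=\TT\rtimes F,\qquad \TT=(k^\times)^F/k^\times,\qquad s\rho_ws^{-1}=\chi_w\rho_w,$$
and $s$ centralizes $\TT$. The set $\Gamma_1$ is the disjoint union of the irreducible varieties $Y_v=\TT\rho_vs$, each stable under conjugation.

For $t\in\TT$, the element $ts$ commutes with $\rho_v$ if and only if the function $t$ is an eigenvector of the operator $O_v$ given by $(O_vt)(u)=\chi_v(u)^{-1}t(u-v)$. Given $v\neq0$, choose $v'$ with $\langle v',v\rangle=1$. Then $t(iv+jv')=\zeta^{-ij}$ is such an eigenvector, and $ts$ covers $Y_u$ for all $u\in\mathbb{F}_pv$. Since $F$ has $p+1$ lines, $r(A)\le p+1$.

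For $\xi\in Y_w$, let $F(\xi)$ be the set of $v$ such that $\xi$ covers a dense subset of $Y_v$. If finitely many elements $\xi$ cover $\Gamma_1$, then their sets $F(\xi)$ cover $F$. So it suffices to show that each $F(\xi)$ lies in a line.

Suppose $w=0$. Then $\xi=ts$ centralizes $\TT$, so $t$ is an eigenvector of $O_v$ for all $v\in F(\xi)$. The commutator of $O_v$ and $O_{v'}$ is the scalar $\zeta^{2\langle v,v'\rangle}$. Hence the form vanishes on $F(\xi)$, which lies in a line.

Suppose $w\ne0$. The elements of $Y_v$ commuting with $\xi$ form at most one coset of the fixed group $\TT^{\rho_w}$. Their conjugates lie in finitely many cosets of $\TT'=\TT^{\rho_w}\cdot(1-\rho_v)\TT$. If $w\notin\mathbb{F}_pv$, some character of $F$ is trivial on $v$ but not on $w$. It occurs in $\operatorname{Lie}\TT=k^F/k$ but not in $\operatorname{Lie}\TT'$. Then $\TT'\ne\TT$, and $v\notin F(\xi)$. Hence $F(\xi)\subset\mathbb{F}_pw$.
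\end{proof}

\section{Twisted algebras of $3$-dimensional AS-regular algebras}

Let $\gamma$ and $\zeta$ be primitive roots of unity of orders $9$ and $8$. Table 1 lists three AS-regular algebras. The first has generators $x,y,z$ and is exceptional in the sense of \cite[Definition 4.9]{Ma}. The other two have generators $x,y$ and are of types $H$ and $S_2$ in \cite{AS}.

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|l|c|c|}
\multicolumn{4}{c}{Table 1}\\[3pt]\hline
$B$ & relations & $|\Tw(B)|$ & $r(B)$\\\hline\hline
$B_1$ & $\begin{array}{l}yz+\gamma zy+\gamma^2x^2\\ zx+\gamma xz+\gamma^2y^2\\ xy+\gamma yx+\gamma^2z^2\end{array}$ & $5$ & $3$\\\hline
$B_2$ & $\begin{array}{l}x^2y+\zeta xyx+\zeta^2yx^2-\zeta^3y^3\\ \zeta^3x^3+y^2x-\zeta yxy+\zeta^2xy^2\end{array}$ & $2$ & $2$\\\hline
$B_3$ & $\begin{array}{l}xy^2-y^2x\\ x^2y+yx^2\end{array}$ & $\infty$ & $2$\\\hline
\end{tabular}
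\end{center}

\begin{thm}\label{thm.three}
Let $A$ be a $3$-dimensional AS-regular algebra generated in degree $1$.
\begin{enumerate}
\item If $A$ is not graded Morita equivalent to $B_1$, $B_2$ or $B_3$, then $\Tw(A)=\Twa(S)$ for some $S$.
\item For $B=B_1,B_2,B_3$, the numbers $|\Tw(B)|$ and $r(B)$ are those in Table 1. Moreover, $\Tw(B)$ is a disjoint union of $r(B)$ sets $\Twa(S_i)$, each of which is closed under twisting by automorphisms.
\end{enumerate}
\end{thm}

The rest of this section proves the theorem.

\subsection{The quadratic case}

If the point scheme is reduced and $A$ is not exceptional, then $r(A)=1$ by \cite[Corollary 4.13]{Ma}. The following lemma is close to \cite[Theorem 8.16]{ATV2}.

\begin{lem}
If $A$ is quadratic with non-reduced point scheme, then $r(A)=1$.
\end{lem}

\begin{proof}
By \cite[Theorem 3.2]{IM}, such algebras form two graded Morita equivalence classes, according to whether the point scheme is a triple line or a double line and a line. So we may take
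$$A=k\langle x,y,z\rangle/(yz-zy+xf,\ zx-xz,\ xy-yx),\qquad f=x\text{ or }f=y.$$
Regard the linear combination of these relations with coefficients $a,b,c$ as a $3\times3$ matrix. Its determinant is $a^3$ or $a^2b$, respectively. Hence, for $g\in G$, the map $g_n\otimes g_{n+1}$ preserves the plane $a=0$, which is $\{x\otimes v-v\otimes x\mid v\in V\}$.

The left supports of the nonzero tensors in this plane intersect in $kx$, and so do the right supports. After rescaling, all $g_n$ therefore fix $x$. Then $x\otimes g_{n+1}v-g_nv\otimes x$ is antisymmetric for all $v$, so $g_{n+1}=g_n$. Thus $s$ is central and covers $\Gamma_1$.
\end{proof}

\begin{lem}
The exceptional algebras form the single class $\Tw(B_1)$, and Theorem \ref{thm.three} (2) holds for $B_1$.
\end{lem}

\begin{proof}
Let $E$ be the Fermat cubic with origin $(1,-1,0)$, let $\rho$ be a group automorphism of order $3$, and put $\pi=1-\rho$. Write $\sigma_q$ for translation by $q$. Every exceptional algebra is a twisted algebra of some $\mathcal{A}(E,\sigma_p)$ with
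$$p\notin E[3],\qquad\pi p\in E[3],\qquad M(E,\sigma_p)=\{\sigma_q\rho^i\mid q\in E[3],\ i\in\ZZ/3\}$$
by \cite[Definition 4.9, Lemma 4.10 and Theorem 4.11]{Ma}, and $B_1$ is the case $p=(1,\gamma,\gamma^2)$. We have $E[3]=\ker\pi^2$, and $\pi$ has degree $3$. So $\ker\pi^3\setminus\ker\pi^2$ consists of the two cosets $\pm p+E[3]$. Since $-1$ extends to $\PP^2$, all these points give the same graded Morita equivalence class.

By Corollary \ref{cor.geom}, $\Gamma_1$ is the disjoint union of the three sets
$$Y_i=\{\sigma_q\rho^i\mid q\in p+E[3]\},\qquad i\in\ZZ/3.$$
Conjugation by $\sigma_u$ replaces $q$ by $q+(1-\rho^i)u$, and conjugation by $\rho$ replaces $q$ by $q-\pi q$. Here $\pi q\in E[3]\setminus\ker\pi$. Hence $Y_0$ consists of three classes, whose elements all commute. For $i\neq0$ we have $(1-\rho^i)E[3]=\ker\pi$, so $Y_i$ is a single class. This gives five classes.

If $\sigma_q\rho^i$ and $\sigma_{q'}\rho^j$ commute, then $(1-\rho^j)q=(1-\rho^i)q'$. Modulo $\ker\pi$ this reads $j\pi p\equiv i\pi p$, so $i=j$. Thus each $Y_i$ is covered by one of its elements and by no element outside it.
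\end{proof}

\subsection{The cubic case}

Let $A=T(V)/(R)$ be cubic, with $w$ and $Q$ as in Theorem \ref{thm.ATV}. We number the factors of $V^{\otimes4}$ by $\ZZ/4$.

\begin{lem}\label{lem.stab}
The map $g\mapsto(g_0,g_1,g_2,g_3)$ identifies $G$ with the stabilizer of $kw$ in $\PGL(V)^4$, and $s$ acts on it as conjugation by $c_Q$. Two cubic algebras are graded Morita equivalent if and only if their lines $kw$ lie in the same $\PGL(V)^4$-orbit.
\end{lem}

\begin{proof}
Let $A'$ be cubic with data $R',w',Q'$. An isomorphism $\hA\to\widehat{A'}$ of degree $0$ is a sequence with $(g_n\otimes g_{n+1}\otimes g_{n+2})R=R'$ for all $n$. Equivalently, $(g_n\otimes\dots\otimes g_{n+3})w\in kw'$ for all $n$. In the latter condition, three of the factors determine the fourth up to a scalar, since $\dim R=2$. Also,
$$c_{Q'}(g_n\otimes\dots\otimes g_{n+3})c_Q^{-1}=g_{n+1}\otimes g_{n+2}\otimes g_{n+3}\otimes Q'g_nQ^{-1}.$$
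So, up to scalars, these sequences are exactly those with $(g_0\otimes\dots\otimes g_3)w\in kw'$ and $g_{n+4}=Q'g_nQ^{-1}$. Both claims follow.
\end{proof}

We now use the description of $V^{\otimes4}$ by orthogonal groups, which is familiar from the classification of four qubits \cite{VDDV}. The invariant theory of $V^{\otimes4}$ was applied to noncommutative quadrics in \cite{OU}.

Let $U_0$ be the tensor product of the factors $0$ and $2$, and $U_1$ that of the factors $1$ and $3$. A symplectic form on $V$ gives each $U_i$ a nondegenerate symmetric form, with $\SO(U_i)/\pm1=\PGL(V)^2$. Let $U$ be the orthogonal sum $U_0\oplus U_1$. Under
$$V^{\otimes4}=U_0\wedge U_1\subset\textstyle\bigwedge^2U=\mathfrak{so}(U),$$
the tensor $w$ becomes a skew-adjoint operator $X$ that maps $U_i$ into $U_{1-i}$.

Call an isometry $g$ of $U$ \emph{even} if it preserves $U_0$ and $U_1$, and \emph{odd} if it interchanges them. Put $d(g)=(\det g|_{U_0},\det g|_{U_1})$, identifying both $U_i$ with $V\otimes V$. Up to sign, $c_1$ is induced by the odd isometry that is the flip $U_0\to U_1$ and the identity $U_1\to U_0$. The flip has determinant $-1$. Let $K=\{\pm1\}^2$ be the group of sign changes on $U_0$ and $U_1$. By Lemma \ref{lem.stab},
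\begin{align*}
G&=\{g\text{ even}\mid d(g)=(1,1),\ gXg^{-1}\in kX\}/K,\\
\Gamma_1&=\{\xi\text{ odd}\mid d(\xi)=(-1,1),\ \xi X\xi^{-1}\in kX\}/K,
\end{align*}
compatibly with conjugacy and commutation. Write $gXg^{-1}=\la(g)X$. The element $(1,-1)\in K$ has $\la=-1$. So $\la^2$ is well defined modulo $K$, and we may choose the sign of $\la$ by choosing a representative.

Let $U=N\oplus W$ be the orthogonal decomposition with $X$ nilpotent on $N$ and invertible on $W$. Put $N_i=N\cap U_i$, $W_i=W\cap U_i$ and $X_N=X|_N$. Let $m=\dim W_0=\dim W_1$ and $n=4-m$.

\begin{lem}\label{lem.basic}
\begin{enumerate}
\item We have $n\le3$.
\item For representatives $g$ and $\xi$ of elements of $G$ and $\Gamma_1$,
\begin{equation}\label{eq.det}
\det(g|_{N_0})\det(g|_{N_1})=\la(g)^m,\qquad\det(\xi^2|_{N_i})=-(-\la(\xi))^m.
\end{equation}
\item If $X_N\neq0$, then there are nonzero isotropic vectors $e_i\in N_i$ such that either $n\geq2$ and $X_N=e_0\wedge e_1$, or $n=3$ and
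\begin{equation}\label{eq.rank2}
X_N=a\,e_0\wedge h_1+b\,h_0\wedge e_1+c\,e_0\wedge e_1,\qquad ab\neq0,
\end{equation}
where $h_i\in N_i$ is a unit vector orthogonal to $e_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $X$ is nilpotent. By \cite[Proposition 4]{KR}, it belongs to an $\mathfrak{sl}_2$-triple whose semisimple element $h$ lies in $\mathfrak{so}(U_0)\oplus\mathfrak{so}(U_1)=\mathfrak{sl}(V)^4$. Thus $hw=2w$, and $h$ has rational eigenvalues $\pm r_j$, with $r_j\geq0$, on the $j$-th factor. Apply Theorem \ref{thm.ATV} (b) in the factors $j$ and $j+1$, to the forms that extract the coefficients of the eigenvectors for $-r_j$ and $-r_{j+1}$. This gives $2\le-r_j-r_{j+1}+r_{j+2}+r_{j+3}$. Adding the cases $j=0$ and $j=2$ gives a contradiction.

(2) Taking the Pfaffian of $X|_W$ gives $\det(g|_W)=\la(g)^m$ and $\det(\xi|_W)=\la(\xi)^m$. Now use $\det g=1$, $\det\xi=-1$ and $\det(\xi|_N)=(-1)^n\det(\xi^2|_{N_i})$.

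(3) Put $I_i=X(N_{1-i})$. Then $X_N$ is a nondegenerate tensor in $I_0\otimes I_1$, and its kernel in $N_i$ is $I_i^\perp$. A nonzero nilpotent operator is not injective on its image, so the form is degenerate on one of the $I_i$. It is degenerate on both, since elements of $\Gamma_1$ interchange them. As $n\le3$, the $I_i$ are isotropic lines $ke_i$, or else $n=3$ and they are planes $e_i^\perp$. In the second case, $\operatorname{tr}X_N^2=0$ forces the coefficient of $h_0\wedge h_1$ to vanish.
\end{proof}

Let $\Sigma$ be the multiset of the $m$ eigenvalues of $X^2$ on $W_0$, which are also its eigenvalues on $W_1$. It is stable under multiplication by every value of $\la^2$, so $\la^{2m}=1$. Choose square roots of the eigenvalues of $-X^2$ on $W$. They determine a polynomial $P$ in $X^2|_W$ with $P^2=-X^2|_W$. Then
$$J=X|_WP^{-1}$$
is an odd isometry of $W$, and it commutes with every representative having $\la=1$. If $m=3$ and $\la^2$ takes a value other than $1$, then $\Sigma$ is an orbit of the cube roots of unity. In that case we choose the square roots to form such an orbit too. Then $J$ commutes with every representative having $\la^3=1$.

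\begin{lem}\label{lem.cases}
Consider the two conditions
\begin{enumerate}
\item[(H)] $n=0$;
\item[(S)] $n=2$, $X_N=0$ and $\Sigma=\{a,-a\}$ for some $a$.
\end{enumerate}
If neither holds, then $r(A)=1$. If one of them holds, then the two fibres of $\la^2$ on $\Gamma_1$ are each covered by one of their elements and by no element of the other fibre, so $r(A)=2$. Moreover, $|\Tw(A)|=2$ in case {\rm (H)}, and $\Tw(A)$ is infinite in case {\rm (S)}.
\end{lem}

\begin{proof}
We will use the following observation. If $G$ is connected and no $\xi\in\Gamma_1$ has a nonzero fixed vector in $\operatorname{Lie}G$, then every conjugacy class is open in the irreducible variety $\Gamma_1$. So there is only one class.

\smallskip
\emph{Case $n=1$.} Here $X_N=0$. Choose an odd isometry $t_N$ of $N$ such that $t=J\oplus t_N$ has $d(t)=(-1,1)$. Then $t\in\Gamma_1$. Each element of $G$ has a representative $g$ with $\la(g)^3=1$. It commutes with $J$, so it has equal determinants on $W_0$ and $W_1$. Hence $g|_N=\pm1$, and $g$ commutes with $t$. Thus $t$ covers $\Gamma_1$.

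\smallskip
\emph{Case $n=3$.} Here $\la^2=1$, and each element of $G$ has a unique representative that is the identity on $W$. So $G$ is the stabilizer of $X_N$ in $\SO(N_0)\times\SO(N_1)$. Represent elements $\xi\in\Gamma_1$ with $\la(\xi)=1$. Then $\xi^2|_{N_i}\in\SO(N_i)$ by \eqref{eq.det}.

Suppose $X_N=0$. We can choose $\xi$ with $\xi^2|_N=1$ and use it to identify $N_0$ with $N_1$. Then $G=\SO_3\times\SO_3$, and $(g,h)\xi$ is conjugate to $(gh,1)\xi$. Every element of $\SO_3\cong\PGL_2$ is a square. So $(g,h)\xi$ is conjugate to $(f,f)\xi$ with $f^2=gh$, and this element commutes with $\xi$.

If $X_N\ne0$, then $G$ preserves the lines $ke_i$. The stabilizer of $ke_i$ in $\SO(N_i)$ is a Borel subgroup. It acts on $e_i^\perp$ by $e_i\mapsto\chi_ie_i$ and $h_i\mapsto h_i+u_ie_i$, and on its unipotent radical through $\chi_i$.

Suppose $X_N=e_0\wedge e_1$. Then $G\cong\mathbb{G}_a^2\rtimes\mathbb{G}_m$ is defined by $\chi_0\chi_1=1$. Every $\xi$ interchanges $\chi_0$ and $\chi_1$, so it inverts the quotient $\mathbb{G}_m$. Since $\xi$ fixes $e_0\wedge e_1$ and interchanges the lines $ke_i$, we have $\xi^2e_i=-e_i$. So $\xi^2$ acts on $\mathbb{G}_a^2$ by $-1$. By the observation, $\Gamma_1$ is a single class.

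Suppose $X_N$ is as in \eqref{eq.rank2}. Then $G\cong\mathbb{G}_a$ is defined by $\chi_0=\chi_1=1$ and $au_1+bu_0=0$. All elements of $\Gamma_1$ act on it by the same scalar. If this scalar is $1$, they all commute. Otherwise they are all conjugate.

\smallskip
\emph{Case $n=2$ and $X_N=e_0\wedge e_1$.} An isometry of a plane that preserves an isotropic line has determinant $1$. So \eqref{eq.det} gives $\la^2=1$ on $G$ and $\la^2=-1$ on $\Gamma_1$. In particular $\Sigma=\{a,-a\}$. A representative $g$ with $\la(g)=1$ acts by signs on the two eigenlines in $W_0$, and their product is $1$. Hence $g|_W=\pm1$. Thus $G\cong\mathbb{G}_m$ is the stabilizer of $e_0\wedge e_1$ in $\SO(N_0)\times\SO(N_1)$. Every $\xi\in\Gamma_1$ inverts it, so $\Gamma_1$ is a single class.

\smallskip
\emph{Case $n=2$ and $X_N=0$.} The torus $\TT=\SO(N_0)\times\SO(N_1)$ is a normal subgroup of $G$. Let $G'$ be the kernel of $\la^2$ on $G$, which has index at most $2$. Choose $t=J\oplus t_N\in\Gamma_1$ as in the case $n=1$.

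For $\xi\in G't$, each $\xi^2|_{N_i}$ is a reflection by \eqref{eq.det}. So $\xi^2$ inverts $\TT$, and $\xi$ has only finitely many fixed points on $\TT$. Hence all elements of $\TT\xi$ are conjugate. A representative $g$ of an element of $G'$ with $\la(g)=1$ commutes with $J$ and has equal determinants on $N_0$ and $N_1$. After multiplying it by an element of $\TT$, we may assume that $g|_N$ is $1$ or $t_N^2$. Then $g$ commutes with $t$. This proves that $t$ covers $G't$. If (S) fails, then $G=G'$ and we are done.

Assume (S). There is an even isometry of $W$ that interchanges the two eigenspaces of $X^2$ and has $\la^2=-1$. Extending it suitably to $N$ gives an element of $G\setminus G'$. By \eqref{eq.det}, such elements invert exactly one factor of $\TT$. The group $G'/\TT$ consists of the signs on the two eigenlines in $W_0$, modulo $\pm1$. So it has order $2$, and its nontrivial element inverts $\TT$.

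Therefore $G/\TT$ acts faithfully on $\TT\cong\mathbb{G}_m^2$, by the four diagonal sign matrices. The four $\TT$-cosets in $\Gamma_1$ act by the four antidiagonal sign matrices. The two of order $4$ come from $G't$. The two involutions come from the other fibre of $\la^2$, and they are conjugate under $G$. A matrix of the first kind does not commute with one of the second kind, so no element of one fibre covers an element of the other.

If $\xi$ acts as an involution, then $\TT=\TT^\xi\cdot(1-\xi)\TT$. So $\xi$ covers $\TT\xi$, and hence its whole fibre. This fibre has dimension $2$ and its classes have dimension $1$, so it contains infinitely many classes.

\smallskip
\emph{Case $n=0$.} By \eqref{eq.det}, $\la^4=1$ on $G$ and $\la^4=-1$ on $\Gamma_1$. Fix $\xi\in\Gamma_1$. Then $\Sigma$ is an orbit of the fourth roots of unity, and $\xi$ permutes the four eigenplanes of $X^2$ cyclically. The even isometries commuting with $X$ are the sign vectors $\delta\in\{\pm1\}^4$ acting on these planes, and $d(\delta)=(\prod\delta_j,\prod\delta_j)$. Also $d(\xi^2)=(-1,-1)$ and $\la(\xi^2)^2=-1$. Hence $G$ consists of the $\delta$ with $\prod\delta_j=1$ and the $\xi^2\delta$ with $\prod\delta_j=-1$, taken modulo $\pm1$. It has order $8$.

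Such an element commutes with $\xi$ modulo $K$ if and only if the cyclic shift of $\delta$ is $\pm\delta$. This means that $\delta=\pm(1,1,1,1)$ or $\delta=\pm(1,-1,1,-1)$. So the centralizer of $\xi$ in $G$ has order $2$, and $\la^2=1$ on it. Consequently the conjugacy classes in $\Gamma_1$ are the two fibres of $\la^2$, and commuting elements lie in the same fibre.
\end{proof}

The next lemma completes the proof of Theorem \ref{thm.three}.

\begin{lem}
Condition {\rm (H)} holds if and only if $A\in\Tw(B_2)$, and condition {\rm (S)} holds if and only if $A\in\Tw(B_3)$.
\end{lem}

\begin{proof}
Both conditions are invariant under twisting, by Lemma \ref{lem.stab}. If one of them holds, an eigenbasis of $X^2$ gives orthonormal bases $u_0,\dots,u_3$ of $U_0$ and $u'_0,\dots,u_3'$ of $U_1$ such that $X$ is proportional to
$$\sum_{j=0}^3\zeta^j\,u_j\wedge u'_j\qquad\text{or}\qquad u_0\wedge u'_0+\zeta^2u_1\wedge u'_1,$$
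respectively. So any two lines $kX$ satisfying the same condition differ by an even isometry.

The even isometries preserving $kX$ realize all four values of $d$. In case (S), use reflections of $N_0$ and $N_1$. In case (H), use a sign vector $\delta$ together with the isometry $u_j\mapsto u_{j-1}$, $u'_j\mapsto u'_{j-1}$, where $u_{-1}=u_3$ and $u'_{-1}=-u'_3$. The latter has $\la=\zeta$ and $d=(-1,1)$. By Lemma \ref{lem.stab}, each condition therefore defines at most one graded Morita equivalence class.

For $B_2$ and $B_3$, put $w=xf_1+yf_2$, where $f_1,f_2$ are the relations in Table 1. Then $c_Qw=w$ for $Q=\operatorname{diag}(\zeta,-\zeta)$ and $Q=\operatorname{diag}(-1,1)$, respectively. In both cases the four contractions of $w$ in its outer factors span $V\otimes V$, so Theorem \ref{thm.ATV} applies.

For $B_2$, the matrix of $w\in U_0\otimes U_1$ in the monomial bases consists of the two invertible blocks
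$$\begin{pmatrix}1&\zeta^2\\\zeta^2&1\end{pmatrix},\qquad\begin{pmatrix}\zeta&-\zeta^3\\\zeta^3&-\zeta\end{pmatrix},$$
so (H) holds. For $B_3$, put $e=x\otimes y$ and $f=y\otimes x$. These isotropic vectors span a nondegenerate plane, and $w=(e+f)\otimes e+(f-e)\otimes f$ in $U_0\otimes U_1$. Hence $n=2$ and $X_N=0$. Since $e+f$ and $f-e$ are orthogonal, $w$ is isotropic. So $\operatorname{tr}X^2=0$, and (S) holds.
\end{proof}

\begin{rem}
Every $3$-dimensional quadratic AS-regular algebra is graded Morita equivalent to a Calabi--Yau algebra \cite[Theorem 4.4]{IM2}. The cubic algebra $B_2$ is not. Indeed, rescaling $Q$ into $\SL(V)$ shows that $\la(s)^2=(\det Q)^{-1}$. So \eqref{eq.det} gives $(\det Q)^2=-1$ for every algebra satisfying (H), whereas $Q=1$ for a cubic Calabi--Yau algebra \cite[Corollary 4.5]{MS}.
\end{rem}

\end{document}
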